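\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Side-Band Stability of Oscillating Hexagons\\ at Finite Oscillation Amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The long-wave stability limits of oscillating hexagons in rotating convection have been known analytically only at the onset of the oscillations. Within the three coupled Ginzburg-Landau equations we obtain them at arbitrary oscillation amplitude. The coefficient that couples the oscillations to compressions of the lattice is a rate of entropy dissipation and is therefore positive. Consequently, off the band center an instability with growth rate linear in the modulation wavenumber occurs exactly when the frequency increases with the control parameter. For weak rotation we find the long-wave stable band in closed form from the Hopf to the heteroclinic bifurcation, where it closes. For strong rotation the instability off the band center persists at finite amplitude. Far above onset in the K\"uppers-Lortz regime the oscillating hexagons are unique, and they are stable to perturbations of all wave vectors if and only if their wavenumber is critical.
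\end{abstract}

\section{Introduction}

In a layer that rotates fast enough, convection rolls are unstable to rolls of another orientation \cite{KuLo69}. The three-mode model of this instability has an attracting heteroclinic cycle \cite{BuHe80,MaLe75}. Non-Boussinesq effects add a quadratic resonance to the model. Swift \cite{Sw84} and Soward \cite{So85} showed that the hexagons created by this resonance undergo a Hopf bifurcation to a state in which the three modes dominate in turn. Depending on the rotation rate, these oscillating hexagons either end in a heteroclinic bifurcation or persist far above threshold.

Their stability in extended systems was analyzed by Echebarria and Riecke \cite{ER}, who coupled a complex Ginzburg-Landau equation for the oscillation to the two phases of the lattice. They found two long-wave instabilities. One is diffusive and limits the hexagon wavenumber. The other has a growth rate linear in the modulation wavenumber and appears above a critical rotation rate. Later work addressed defect chaos \cite{ERchaos} and, using the Navier-Stokes equations, computed Ginzburg-Landau coefficients and found bursts and period doubling \cite{YRP03,MRP06,MR07}. To our knowledge, all analytical side-band results for this state rest on an expansion about the Hopf point. They do not cover anharmonic oscillations, nor the approach to K\"uppers-Lortz switching, which is raised as an open question in \cite{ER}.

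Here we dispense with that expansion. The two criteria of \cite{ER} become the small-amplitude limits of exact ones, which we then evaluate in three regimes where the oscillations are strongly anharmonic.

Several ingredients are known. The coupling of temporal and spatial phases is familiar from secondary bifurcations of stripes \cite{CoIo90,DaLe92,Sa93}, and adjoint methods have been applied to oscillatory convection with a translation mode \cite{KaNa15}. The dissipation of relative entropy is a standard tool for master equations \cite{Sc76}. Almost homoclinic oscillations are generically unstable in extended systems \cite{ACR01,Ri01}. We also claim no novelty for the existence of the uniform oscillations. We construct them because we need estimates on their linearization.

Section 2 derives the phase equations and the identity that fixes the sign of their coupling. Section 3 gives the stability results, and Section 4 discusses their scope. The longer proofs are in three appendices.

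\section{Phase Equations at Finite Amplitude}

We start from the equations used in \cite{ER},
\begin{equation}
\partial_tA_j=\mu A_j+({\bf n}_j\cdot\nabla)^2A_j+\overline A_{j+1}\overline A_{j+2}
-A_j\left[|A_j|^2+(\nu+\gamma)|A_{j+1}|^2+(\nu-\gamma)|A_{j+2}|^2\right].
\label{gl}
\end{equation}
Indices are taken modulo 3, and the unit vectors ${\bf n}_j$ are $120^\circ$ apart. We assume $\kappa\equiv\nu-1>0$. A reflection reverses the rotation parameter $\gamma$, so we take $\gamma>0$.

Let $\one=(1,1,1)$, let $P$ be the orthogonal projection onto the plane $\one^\perp$, and put $(Bw)_j=w_{j-1}-w_{j+1}$. On $\one^\perp$ the matrix $J=B/\sqrt3$ is a rotation by a right angle. Time averages are written $\av{\cdot}$.

For $A_j=R_j(t)e^{iq{\bf n}_j\cdot{\bf r}}$ with $R_j=e^{y_j}$, Eq.~(\ref{gl}) becomes
\begin{equation}
\dot y_j=m+a_j-\nu S+\kappa x_j+\gamma(Bx)_j,
\label{ode}
\end{equation}
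where
\[
m=\mu-q^2,\qquad x_j=R_j^2,\qquad S=\sum_jx_j,\qquad a_j=\frac{R_{j+1}R_{j+2}}{R_j}.
\]
The Hopf bifurcation occurs at amplitude $R_H=1/\kappa$ and $m=m_H=3R_H^2+R_H$, with frequency $\omega_H=2\sqrt3\gamma R_H^2$.

By an \emph{oscillating hexagon} we mean a non-constant solution of (\ref{ode}) of period $T=2\pi/\omega$ with two properties: a cyclic permutation of the indices acts on it as a time shift, and its two non-trivial Floquet multipliers lie inside the unit circle. Such a solution depends smoothly on $m$. We define
\begin{equation}
\chi=\frac{d\ln\omega}{dm}=\left.\frac{\partial\ln\omega}{\partial\mu}\right|_q .
\end{equation}

We perturb $\ln|A_j|$ by $u_j\cos({\bf Q}\cdot{\bf r})$ and $\arg A_j$ by $-\psi_j\sin({\bf Q}\cdot{\bf r})$. With $Q=|{\bf Q}|$, $k_j={\bf n}_j\cdot{\bf Q}/Q$ and $K={\rm diag}(k_j)$, the linearized equations are
\begin{align}
\dot u&=L(t)u+2qQK\psi-Q^2K^2u,\label{linu}\\
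\dot\psi&=-\vec a(t)\,(\one\cdot\psi)+2qQKu-Q^2K^2\psi.\label{linp}
\end{align}
Here $L$ is the Jacobian of (\ref{ode}) and $\vec a=(a_1,a_2,a_3)$. We call the state \emph{stable} if all six multipliers lie inside the unit circle for every ${\bf Q}\ne0$, and \emph{long-wave stable} if this holds for all small ${\bf Q}\neq0$. It is \emph{unstable} if some multiplier lies outside.

The vectors $k^L=k$ and $k^T=Jk$ describe compression and shear of the lattice. They form an orthogonal basis of $\one^\perp$, with
\begin{equation}
|k^L|^2=|k^T|^2=\tfrac32,\qquad PK^2k^L=\tfrac34k^L,\qquad PK^2k^T=\tfrac14k^T .
\label{kk}
\end{equation}

\subsection{Relaxation of the Global Phase}

At $Q=0$ the global phase $\one\cdot\psi$ decays at the rate $a=\sum_ja_j$. At each instant mode $j$ takes up the fraction $\pi_j=a_j/a\propto R_j^{-2}$ of this change. Of a perturbation present at time $t$, it eventually takes up the fraction
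\begin{equation}
p_j(t)=\int_t^\infty a_j(t')\exp\Big(-\int_t^{t'}a\Big)dt',\qquad \dot p=a\,(p-\pi).
\label{p}
\end{equation}
The $p_j$ are positive and periodic, and they sum to one. With $\Pi=I-p\one^{\sf T}$, the vector $\Pi\psi\in\one^\perp$ is conserved at $Q=0$. It is the eventual displacement of the lattice.

The oscillation will couple to this displacement through the matrix $W=\av{p\,\dot y^{\sf T}}$. By symmetry $W$ is circulant, and $\one^{\sf T}W=0$. Hence
\begin{equation}
-2W=\Sigma P+\Theta J,\qquad \Sigma=-\av{p\cdot\dot y},\qquad\Theta=-\av{p\cdot J\dot y}.
\label{W}
\end{equation}
The sign of $\Sigma$ can be found without knowing the orbit. Integration by parts gives $\Sigma=\av{\dot p\cdot y}$. Now $y_j=-\frac12\ln\pi_j$ up to a term independent of $j$, and $\sum_j\dot p_j=0$. Also, $\sum_j\dot p_j\ln p_j$ is a total derivative and averages to zero. Using (\ref{p}) we obtain
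\begin{equation}
\Sigma=\frac12\Big\langle a\sum_j(p_j-\pi_j)\ln\frac{p_j}{\pi_j}\Big\rangle>0 .
\label{entropy}
\end{equation}
The sum is the symmetrized relative entropy of $p$ and $\pi$, and each of its terms is non-negative. If the average vanished, then $p\equiv\pi$ would be constant. By symmetry the orbit would then lie on the line $R_1=R_2=R_3$, which carries no oscillations.

\subsection{Reduction to Three Phases}

Let $Z$ be the periodic solution of $\dot Z=-L^{\sf T}Z$ with $Z\cdot\dot y=1$. Differentiating the orbit with respect to $m$ at fixed $\omega t$ gives a periodic solution of $\dot U=LU+\one-\chi\dot y$. Therefore $\chi=\av{Z\cdot\one}$, and by symmetry
\begin{equation}
\av{Z_j}=\chi/3,\qquad\av{Z_j\dot y_j}=1/3,\qquad\av\Pi=P .
\label{sym}
\end{equation}

The Floquet exponents are the eigenvalues, on $T$-periodic functions, of $-d/dt$ plus the matrix in (\ref{linu},\ref{linp}). At $Q=0$, zero is an isolated semisimple eigenvalue of multiplicity three. Its eigenfunctions and spectral projection are
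\[
(u,\psi)=(\tau\dot y,\;w_Lk^L+w_Tk^T),\qquad (u,\psi)\mapsto\big(\av{Z\cdot u}\,\dot y,\;\av{\Pi\psi}\big).
\]
The other three multipliers stay inside the unit circle for small $Q$.

The perturbation is bounded and polynomial in $Q$, so analytic perturbation theory applies \cite[Chs.~II, VII]{Kato}. The first corrections to the eigenfunctions are built from the unique periodic solutions $U=U[f]$, for constant $f$, and $V$ of
\begin{align}
\dot U&=LU+f-\av{Z\cdot f}\,\dot y,&\av{Z\cdot U}&=0,\label{U}\\
\dot V&=-\vec a\,(\one\cdot V)+K\dot y+Wk,&\av{\Pi V}&=0.\label{V}
\end{align}
We project the terms of first and second order, using (\ref{kk}), (\ref{sym}) and $\av{\Pi K\dot y}=-Wk$. The three small exponents are then the eigenvalues of the following matrix, which acts on $(\tau,w_L,w_T)$:
\begin{equation}
qQ\begin{pmatrix}0&\chi&0\\ \Sigma&0&0\\ \Theta&0&0\end{pmatrix}
+Q^2\begin{pmatrix}-\frac12+q^2N_0&0&0\\0&-\frac34+q^2N_{LL}&q^2N_{LT}\\0&q^2N_{TL}&-\frac14+q^2N_{TT}\end{pmatrix}+O(Q^3),
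\label{M}
\end{equation}
where
\begin{equation}
N_0=4\av{Z\cdot KV},\qquad N_{\alpha\beta}=\tfrac83\,k^\alpha\cdot\av{\Pi K\,U[Kk^\beta]},\qquad\alpha,\beta\in\{L,T\}.
\label{N}
\end{equation}
As functions of the direction of ${\bf Q}$, these coefficients contain only the harmonics 0, 2 and 4. They are also invariant under rotation by $120^\circ$, so they are constant. They depend on $\mu$ and $q$ only through $m$. No expansion in $q$ or in the oscillation amplitude has been made.

\section{Linear Stability Analysis}

\subsection{Arbitrary Amplitude}

At the band center, $q=0$, the exponents of (\ref{M}) are $-Q^2/2$, $-3Q^2/4$ and $-Q^2/4$ to leading order. Thus the values found at onset in \cite{ER} hold at every amplitude.

For the lattice phases more is true. At $q=0$ Eq.~(\ref{linp}) decouples. With $\psi_0=-\one\cdot\psi$ and $d_j=Q^2k_j^2$ it reads
\begin{equation}
\dot\psi_j=a_j\psi_0-d_j\psi_j,\qquad\dot\psi_0=\sum_{j=1}^3d_j\psi_j-a\psi_0 .
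\label{master}
\end{equation}
This is a master equation for four states, restricted to vectors of zero sum. Its propagator is a stochastic matrix and does not increase the $\ell^1$ norm. For ${\bf Q}\ne0$ at most one $d_j$ vanishes, so some state can be reached from all the others. The propagator over one period then has a positive row, and it strictly contracts vectors of zero sum. Hence \emph{at $q=0$ the three phase multipliers lie inside the unit circle for every ${\bf Q}\ne0$.}

For $q\ne0$ and $\chi\ne0$, the first matrix in (\ref{M}) has the simple eigenvalues $0$ and $\lambda=\pm\sqrt{\chi\Sigma}$. For the eigenvalue $0$ the left and right eigenvectors are $(0,-\Theta/\Sigma,1)$ and $(0,0,1)$. For $\lambda$ they are $(1,\chi/\lambda,0)$ and $(1,\Sigma/\lambda,\Theta/\lambda)$. It follows that
\begin{align}
\sigma_0&=\left(-\tfrac14+q^2{\cal K}\right)Q^2+O(Q^3),\label{s0}\\
\sigma_\pm&=\pm|q|\sqrt{\chi\Sigma}\;Q+\left(-\tfrac58+q^2{\cal D}\right)Q^2+O(Q^3),\label{spm}
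\end{align}
with the real coefficients
\begin{equation}
{\cal K}=N_{TT}-\frac\Theta\Sigma N_{LT},\qquad 2{\cal D}=N_0+N_{LL}+\frac\Theta\Sigma N_{LT}.
\label{KD}
\end{equation}
Together with (\ref{entropy}) this gives the central result.

\medskip\noindent{\bf Result 1.} {\it Consider any oscillating hexagon with $q\ne0$. If its frequency increases with $\mu$ ($\chi>0$), it is unstable, with growth rate $|q|\sqrt{\chi\Sigma}\,Q+O(Q^2)$. If $\chi<0$, it is long-wave stable when $q^2{\cal K}<1/4$ and $q^2{\cal D}<5/8$, and unstable when either inequality is strictly reversed.}\medskip

The mechanism is a feedback loop. A compression of the lattice changes $m$, and with it the local frequency. The resulting gradient of the temporal phase drives a drift, which changes the compression. Equation (\ref{entropy}) fixes the sign of the second step, so the first step alone decides the outcome.

At the Hopf point the coefficients of \cite{ER} give
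\begin{equation}
\chi=\frac{\omega_H^2-8R_H^2}{3m_H\omega_H^2},\qquad{\cal K}=\frac1{4\gamma^2R_H^3}.
\label{onset}
\end{equation}
These correspond to the instability conditions $\gamma^2>2/(3R_H^2)$ and $q^2>\gamma^2R_H^3$ of that paper. We use (\ref{onset}) only as a check.

\subsection{Weak Rotation}

For both small and large $\gamma$, the oscillations are governed by the integrable flow
\begin{equation}
\frac{dX_j}{d\theta}=X_j(BX)_j,\qquad X_j>0,\qquad\sum_jX_j=1 .
\label{lv}
\end{equation}
It conserves $h=X_1X_2X_3$. We label its closed orbits by $\xi=1-27h$, which runs from 0 at the center of the triangle to 1 on its boundary. Their period is $T_0=2\pi\sqrt3F(\xi)$, where (Appendix A)
\[
F(\xi)={}_2F_1\left(\tfrac13,\tfrac23;1;\xi\right).
\]
We also need the functions
\begin{equation}
g=(1-\xi)\frac{F'}F,\qquad\Lambda=1+3\xi\frac{F'}F,\qquad{\cal M}=\frac92-3\xi-\frac F{F'} .
\label{funcs}
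\end{equation}
On $(0,1)$, $g$ decreases from $2/9$ to 0, $\Lambda$ increases from 1 to $\infty$, and ${\cal M}$ increases from 0 to $3/2$.

For small $\gamma$ we parametrize the control parameter by
\begin{equation}
\mu-q^2=m_H+\gamma^2R_H^2m_H\,{\cal M}(\xi).
\label{mweak}
\end{equation}
Then $\xi=0$ is the Hopf bifurcation and, to leading order, $\xi=1$ is the heteroclinic one. Appendix B proves the following.

\medskip\noindent{\bf Result 2.} {\it Fix $\nu$ and let $\xi$ vary in a compact subset of $(0,1)$. For all sufficiently small $\gamma$ there is an oscillating hexagon at the parameters (\ref{mweak}), and it has $\chi<0$ and ${\cal D}<0$. It is long-wave stable for $q^2<q_c^2$ and unstable for $q^2>q_c^2$, where}
\begin{equation}
q_c^2=\frac{\gamma^2R_H^3}{1+3\xi F'(\xi)/F(\xi)}\,\big(1+O(\gamma)\big).
\label{qc}
\end{equation}
{\it Moreover, there is a $\xi_*<1$, independent of $\nu$, with the following property. If the compact set lies in $(\xi_*,1)$, the state is unstable for every $q$, including $q=0$.}\medskip

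Equations (\ref{mweak}) and (\ref{qc}) give the long-wave stability boundary in parametric form. It starts at the value $\gamma^2R_H^3$ of \cite{ER}, where it appears as a line independent of $\mu$. In fact the band narrows monotonically and closes at the end of the branch. The instability at $q=0$ occurs at a finite wavenumber, $Q^2=O(\gamma)$. It is of the type described in \cite{ACR01,Ri01}, and we verify the non-degeneracy condition that it requires.

\subsection{Strong Rotation}

Put $X=x/S$ and $e_2=X_1X_2+X_2X_3+X_3X_1$. Equation (\ref{ode}) implies, exactly,
\begin{align}
\dot S&=2S\left[m-S(1+2\kappa e_2)+3\sqrt{Sh}\right],\label{S}\\
\dot h&=2h\left[\sqrt{S/h}\,(e_2-9h)-2\kappa S(1-3e_2)\right].\label{h}
\end{align}
The rotation does not enter these equations. For large $\gamma$, $X$ follows (\ref{lv}) to leading order with $\dot\theta=2\gamma S$, while $S$ and $h$ are slow. Averaging replaces $e_2$ by $E=9h+\xi g$ (Appendix A). In terms of $z=\sqrt S$ the averaged equations are
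\begin{equation}
\dot\xi=c\,(z-z_*(\xi)),\qquad\dot z=z\,(m-M),\qquad M=z^2(1+2\kappa E)-3z\sqrt h,
\label{avg}
\end{equation}
where $c=108\kappa hz(1-3E)>0$. With $b=g/(1-3g)$, their fixed points satisfy
\begin{equation}
z_*^2=S_*(\xi)=\frac{27b^2}{4\kappa^2(1-\xi)},\qquad m=m_*(\xi)=S_*+\frac3{2\kappa}\left(3b^2\Lambda-b\right).
\label{strong}
\end{equation}
Appendix A shows that
\begin{equation}
\frac d{d\xi}\frac{S_*}F>0,\qquad\frac{dm_*}{d\xi}>0,
\label{mono}
\end{equation}
and that $m_*$ maps $(0,1)$ onto $(m_H,\infty)$. In particular $z_*'>0$.

At a fixed point, the Jacobian of (\ref{avg}) has determinant $cz\,m_*'>0$ and trace $-cz_*'-m-z^2(1+2\kappa E)<0$. The fixed point is therefore a hyperbolic sink. The return map of the full flow is the identity plus $\gamma^{-1}$ times a positive multiple of (\ref{avg}), up to $O(\gamma^{-2})$, and it is smooth in $m$ and $1/\gamma$. The implicit function theorem gives an attracting cycle, which is locally unique and hence symmetric. Its frequency is
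\[
\omega=\frac{2\gamma S_*}{\sqrt3F}\,\big(1+O(1/\gamma)\big),
\]
and this expansion may be differentiated with respect to $m$. By (\ref{mono}), $\chi>0$. As $\xi\to0$ the leading term of $\chi$ tends to $1/(3m_H)$, in agreement with (\ref{onset}). Result 1 now yields:

\medskip\noindent{\bf Result 3.} {\it Fix $\nu$ and let $\mu-q^2$ vary in any compact subset of $(m_H,\infty)$. For all sufficiently large $\gamma$, the oscillating hexagons (\ref{strong}) are unstable whenever $q\neq0$.}

\subsection{The K\"uppers-Lortz Regime Far from Onset}

For $\gamma>\kappa$ rolls are never stable. When $m$ is large the quadratic term is weak, and the oscillation becomes a switching between three sets of rolls. Appendix C proves the following.

\medskip\noindent{\bf Result 4.} {\it Let $\gamma>\nu-1>0$. There is an $m_0$ such that for $m=\mu-q^2>m_0$, Eq.~(\ref{ode}) has exactly one non-constant periodic orbit, and it is an oscillating hexagon. For $q=0$ it is stable to perturbations of all wave vectors. For every $q\ne0$ it is unstable, with}
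\begin{equation}
\lim_{Q\to0}\frac{\sigma_+}{|q|Q}=\sqrt{\chi\Sigma}\;\longrightarrow\;\sqrt{\gamma-\nu+1}\qquad(m\to\infty).
\label{kl}
\end{equation}

The growth rate is thus set by the distance from the K\"uppers-Lortz threshold. At the band center, the two ways in which the oscillations approach a heteroclinic cycle have opposite effects. The cycle between mixed modes (Result 2) destabilizes them, whereas the cycle between rolls does not.

\section{Conclusions}

We have extended the long-wave stability analysis of oscillating hexagons to arbitrary oscillation amplitude. Whether the faster of the two instabilities of \cite{ER} is present can be read off from the frequency as a function of the control parameter. This is a property of a single hexagonal cell. The derivation of Result 1 does not use the specific form of the cubic terms. It applies equally if they are replaced by $A_j$ times smooth real functions of the moduli with cyclic symmetry.

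The results concern the linear stability of homogeneous oscillations within Eq.~(\ref{gl}). They do not cover traveling waves, nonlinear gradient terms, or the rolls of other orientations that take part in domain chaos. For intermediate $\gamma$ and $m$, Result 1 holds but we have not determined the signs of its coefficients. For weak rotation we have not located the onset of the finite-wavenumber instability, so (\ref{qc}) is the exact long-wave limit but only an outer bound on the region of full stability.

\appendix

\section{The Flow on the Triangle}

\subsection{Period and Averages}

In the coordinates $(X_1,X_2)$ the flow (\ref{lv}) is Hamiltonian, with Hamiltonian $h$. Let ${\cal A}(h)$ be the area enclosed by an orbit, so that $d{\cal A}/dh=-T_0$, and let $E=\av{e_2}$. For any vector field $w$ on the triangle, the divergence theorem gives $T_0\av{w\cdot\nabla h}=-\iint{\rm div}\,w$, where the integral is over the enclosed region.

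For $w_j=\frac13-X_j$ we have $w\cdot\nabla h=e_2/3-3h$ and ${\rm div}\,w=-2$. For $w_j=X_j(|X|^2-X_j)$ we have $w\cdot\nabla h=2h(1-3e_2)$ and ${\rm div}\,w=2-8e_2$. Hence
\[
T_0(E-9h)=6{\cal A},\qquad\frac d{dh}\big[hT_0(1-3E)\big]=T_0(1-4E).
\]
Eliminating $E$ gives $6{\cal A}=-h(1-27h)\,dT_0/dh$. One more derivative shows that $T_0$, as a function of $\xi$, solves the hypergeometric equation
\begin{equation}
\big[\xi(1-\xi)F'\big]'=\tfrac29F .
\label{hyp}
\end{equation}
Since $T_0\to2\pi\sqrt3$ at the center, $T_0=2\pi\sqrt3F$. It follows that
\begin{equation}
E=9h+\xi g,\qquad1-3E=\xi(1-3g),\qquad\av{1/X_j}=\frac E{3h}=3\Lambda .
\label{E}
\end{equation}

The Taylor coefficients $f_i$ of $F$ are positive, and $F$ diverges logarithmically at $\xi=1$. With weights $f_i\xi^i$, the mean of $i$ is $\xi F'/F$. By (\ref{hyp}),
\[
g=\frac2{9\xi F}\int_0^\xi F,
\]
so $9g/2$ is the mean of $1/(i+1)$. The derivative of such a mean with respect to $\ln\xi$ is its covariance with $i$. Thus $\Lambda'>0$ and $g'<0$. Also $g\asymp1/|\ln(1-\xi)|$ as $\xi\to1$.

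Differentiating ${\cal M}\int_0^\xi F$ and using (\ref{hyp}) gives
\begin{equation}
{\cal M}\int_0^\xi F=\int_0^\xi6\xi(1-3g)F .
\label{Mint}
\end{equation}
So ${\cal M}$ is a running average of the increasing function $6\xi(1-3g)$. Therefore ${\cal M}<6\xi(1-3g)$ and ${\cal M}'>0$.

\subsection{Proof of the Inequalities (\ref{mono})}

Put $\ell=-\ln(1-\xi)$, $\rho=e^\ell-1$, $n=-dg/d\ell>0$ and $d=\frac29-g>0$. Equation (\ref{hyp}) becomes $\rho(g^2-n)=d$. Hence $n<g^2$, and $n=2/81$ at $\ell=0$. Differentiating once more,
\[
\rho\frac{dn}{d\ell}=g^2-2n+d\left[1-\frac{2gn}{g^2-n}\right].
\]
Suppose that $n=7/243$ at some point. There $\frac16<g<\frac29$, which implies
\[
\frac{2gn}{g^2-n}>\frac{28}{45},\qquad g^2-2n<-\frac2{243}-\frac7{18}d .
\]
Since $17/45<7/18$, we get $dn/d\ell<0$. So $n$ cannot reach $7/243$ from below. We conclude that
\begin{equation}
n<\tfrac12\,g(1-g)(1-3g).
\label{nbound}
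\end{equation}
Indeed, on $[\frac16,\frac29]$ the right-hand side decreases to $7/243$, and for $g\le\frac16$ it exceeds $g^2$.

Let $r=-d\ln b/d\ell=n/[g(1-3g)]$. We have shown that $r<b$ and $r<(1-g)/2$. The second bound gives
\[
\frac d{d\ell}\ln\frac{S_*}F=1-g-2r>0,
\]
which is the first inequality in (\ref{mono}).

For the second inequality it suffices to show that $3b^2\Lambda-b=3b^2-b+9\rho gb^2$ has positive derivative. We have $-d\ln(gb^2)/d\ell=3(1-g)r<1$. This follows from $r<b$ if $1-6g+3g^2\ge0$, and from $r<(1-g)/2$ otherwise. Since $d\rho/d\ell=1+\rho$,
\[
\frac d{d\ell}\left(3b^2\Lambda-b\right)>b\,\big[9gb-(6b-1)r\big].
\]
The bracket is positive if $6b\le1$. Otherwise it exceeds $(27g^2-10g+1)/[2(1-3g)]$, and this quadratic has no real root. Finally, $m_*(0)=m_H$, and $m_*\to\infty$ as $\xi\to1$ because $g$ vanishes only logarithmically.

\section{Weak Rotation}

\subsection{The Cycle}

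Write $y=(\ln R_H+s)\one+\eta$ with $\eta\in\one^\perp$. At $\gamma=0$ and $m=m_H$, the variable $s$ decays at the rate $v=3R_H(1+2R_H)$, while $\eta$ is neutral. For later use we add a constant forcing $f\in\one^\perp$ to (\ref{ode}). Take $\eta=O(\gamma)$, and take $m-m_H$ and $f$ to be $O(\gamma^2)$. Expanding (\ref{ode}) on the center manifold gives
\begin{align}
vs&=m-m_H-\tfrac23m_H|\eta|^2+O(\gamma^3),\nonumber\\
\dot\eta&=\omega_HJ\eta+4R_HP(\eta^2)+f+\left[2R_Hs\,\eta+2\gamma R_H^2B(\eta^2)\right]+O(\gamma^4),
\label{cm}
\end{align}
where squares are taken componentwise. This is the classical near-Hamiltonian limit of the 1:3 resonance \cite{CLW94}.

Set $\eta=-\frac32\gamma R_HY$ and $\theta=6\gamma R_H^2t$. For $f=0$ the leading terms become
\begin{equation}
\frac{dY}{d\theta}=\tfrac13BY-P(Y^2).
\label{Y}
\end{equation}
This is (\ref{lv}) with $Y=BX$. To see it, put $\zeta=PX$ and use $\zeta_j(B\zeta)_j=-(B(\zeta^2))_j$ and $P(Y^2)=-3P(\zeta^2)$. Note also that $|Y|^2=2(1-3e_2)$.

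The leading terms of (\ref{cm}) are divergence-free for every $f$. The bracket has divergence
\[
\frac{4R_H}v\left(m-m_H-\tfrac43m_H|\eta|^2\right).
\]
In the scaled variables, the change of the Hamiltonian in one turn is therefore $\gamma$ times a smooth function. At $\gamma=0$ that function is proportional to the integral of this divergence over the enclosed area. The area element is proportional to $F\,d\xi$, so by (\ref{E}) and (\ref{Mint}) the integral vanishes for $f=0$ exactly when (\ref{mweak}) holds. The zero is simple because ${\cal M}'>0$.

The implicit function theorem gives a cycle that depends smoothly on $\xi$, $f/\gamma^2$ and $\gamma$, down to $\gamma=0$. It is locally unique, and hence symmetric for $f=0$. Since ${\cal M}<6\xi(1-3g)$, its multiplier in the center manifold is $1-c\gamma+O(\gamma^2)$ with $c>0$. Its frequency is $(\omega_H/F)(1+O(\gamma))$, so
\begin{equation}
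\chi=-\frac{F'}{\gamma^2R_H^2m_H\,F{\cal M}'}\,\big(1+O(\gamma)\big)<0 .
\label{chiweak}
\end{equation}

\subsection{The Coefficients}

\emph{The ratio $\Theta/\Sigma$.} On the cycle $\dot\eta=O(\gamma^2)$, while $\dot s$ and $\ddot\eta$ are $O(\gamma^3)$. Also $a=3R_H+O(\gamma^2)$ and $\pi=\frac13\one-\frac23\eta+O(\gamma^2)$. Integrating (\ref{p}) by parts gives $p-\pi=\dot\pi/a+O(\gamma^3)$. From (\ref{entropy}) and (\ref{W}),
\[
\Sigma=\frac2{9R_H}\av{|\dot\eta|^2}+O(\gamma^5),\qquad\Theta=-\frac23\av{\dot\eta\cdot J\eta}+O(\gamma^4).
\]
The term $P(\eta^2)$ in (\ref{cm}) is a gradient, so $\av{|\dot\eta|^2}=\omega_H\av{\dot\eta\cdot J\eta}+O(\gamma^5)$. Hence
\begin{equation}
\frac\Theta\Sigma=-\frac{3R_H}{\omega_H}\,\big(1+O(\gamma)\big).
\label{ratio}
\end{equation}

\emph{The response to shear.} For $f\in\one^\perp$, differentiate the forced cycle at zero forcing in the direction $f$, at fixed $\omega t$. Fix its phase by $\av{\dot\eta\cdot\delta\eta}=0$. The result $\delta y$ solves the differential equation in (\ref{U}). The map $f\mapsto\av{Z\cdot\delta y}$ is a linear form on $\one^\perp$ invariant under cyclic permutations, so it vanishes. Thus $\delta y=U[f]$. By the scaling above, $PU[f]=O(1/\gamma)$ and $\one\cdot U[f]=O(1)$ for $|f|=1$.

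At leading order the forcing adds a constant $\tilde f\in\one^\perp$ to (\ref{lv}), and thus $B\tilde f$ to (\ref{Y}). Dividing (\ref{lv}) by $X_j$ and averaging gives $\av{Y_j}=-\tilde f_j\av{1/X_j}$. By (\ref{E}), the linear response is $\av{\delta Y}=-3\Lambda\tilde f$. In the original variables,
\[
\av{U[f]}=\frac\Lambda{\omega_H}Jf+O(1).
\]
On $\one^\perp$ the matrix $C=PKP$ is symmetric and traceless. By (\ref{kk}), $C^2=PK^2P-\frac13kk^{\sf T}=\frac14P$. Hence $CJC=-J/4$. Since $Kk^T=Ck^T$ and $\Pi=P+O(\gamma)$, Eq.~(\ref{N}) yields
\begin{equation}
N_{LT}=\frac\Lambda{\omega_H}+O(1),\qquad N_{TT}=O(1/\gamma).
\label{NLT}
\end{equation}

\emph{The adjoint solution.} In the scaled variables the planar propagator is bounded over a period, and its two multipliers differ by an amount of order $\gamma$. The normalized adjoint solution is therefore $O(1/\gamma)$. In the original variables, $Z$ is $O(\gamma^{-3})$ on the tangent planes of the center manifold, which are $O(\gamma)$-close to $\one^\perp$. From (\ref{ode}), $L\one=-v\one+2R_H\eta+O(\gamma^2)$, so
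\[
\frac d{dt}(\one\cdot Z)=v\,\one\cdot Z-2R_H\,Z\cdot\eta+O(\gamma^2)|Z| .
\]
This gives $\sup|\one\cdot Z|=O(\gamma)\sup|Z|$. Hence $Z=O(\gamma^{-3})$ and $\one\cdot Z=O(\gamma^{-2})$. Averaging the same equation gives $\av{Z\cdot\eta}=v\chi/(2R_H)+O(1/\gamma)$.

\emph{The coefficients $N_{LL}$ and $N_0$.} We have $Kk=\frac12\one+Ck$ and $U[\one]=\partial_my-\av{Z\cdot\partial_my}\dot y$, with $\partial_my=O(1/\gamma)$. The coefficient of $\dot y$ is $O(\gamma^{-4})$. In $N_{LL}$ it is multiplied by $k\cdot\av{\Pi K\dot y}=\frac34\Sigma=O(\gamma^4)$. Therefore $N_{LL}=O(1/\gamma)$.

Equation (\ref{V}) gives first $\one\cdot V=O(\gamma^2)$, and then $P\dot V=C\dot\eta+O(\gamma^3)$. The period is $O(1/\gamma)$ and $\av\eta=0$, so the normalization implies $V=C\eta+O(\gamma^2)$. Thus $KV=\frac14\eta+O(\gamma)\one+O(\gamma^2)$, and $N_0=\av{Z\cdot\eta}+O(1/\gamma)$.

Inserting these results and (\ref{ratio},\ref{NLT}) into (\ref{KD}), we find
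\[
{\cal K}=\frac\Lambda{4\gamma^2R_H^3}+O(1/\gamma),\qquad2{\cal D}=\frac{v\chi}{2R_H}-{\cal K}+O(1/\gamma)<0 .
\]
With (\ref{chiweak}) and Result 1, this proves (\ref{qc}).

\subsection{The End of the Branch}

Since $\Lambda>1$, it remains to treat $q^2\le\gamma^2R_H^3$. Take $Q^2=6\gamma R_H^2\delta$ with $\delta>0$ fixed. Without the coupling $2qQK$, the propagators of (\ref{linu},\ref{linp}) are bounded over a period. This follows from (\ref{master}) and from $L=-\frac v3\one\one^{\sf T}+O(\gamma)$. The coupling is $O(\gamma^{3/2})$, so it changes the monodromy matrix by $O(\gamma^{1/2})$. The component $\one\cdot u$ relaxes to $O(\gamma)$ at the rate $v$. As $\gamma\to0$, two multipliers therefore converge to those of
\begin{equation}
\frac{dw}{d\theta}=\big(A(\theta)-\delta D\big)w,\qquad D=PK^2P,\qquad w\in\one^\perp,
\label{hill}
\end{equation}
where $A$ is the Jacobian of (\ref{Y}) along the orbit $\xi$.

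The corners of the triangle are saddles with eigenvalues $\pm1$. For small $\delta$, let $\lambda_i>0$ be the larger eigenvalue of $A-\delta D$ at corner $i$. Along the edge from corner $i$ to corner $i+1$, $A$ converges exponentially at both ends. The propagator of (\ref{hill}) from $-\theta_0$ to $\theta_0$, divided by $e^{(\lambda_i+\lambda_{i+1})\theta_0}$, thus has a limit as $\theta_0\to\infty$. This limit annihilates the stable eigenvector of corner $i$. It maps the unstable one to $c_i(\delta)$ times the unstable eigenvector of corner $i+1$.

At $\delta=0$ the solution that decays at $-\infty$ is $dY/d\theta=\phi(\theta)\,{\bf t}$, where ${\bf t}$ is the tangent of the edge and $\phi\propto{\rm sech}^2(\theta/2)$. It also decays at $+\infty$, so $c_i(0)=0$. Because ${\rm tr}\,A=0$, the decaying adjoint solution is $\phi\,J{\bf t}$. By variation of constants, $c_i'(0)$ is a non-zero multiple of
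\[
(J{\bf t}\cdot D{\bf t})\int\phi^2\,d\theta .
\]
By (\ref{kk}) this vanishes only if $k$ is parallel or perpendicular to the edge. We can therefore fix the direction of ${\bf Q}$ and a small $\delta$ such that $c_1c_2c_3\ne0$.

Now split a closed orbit into three pieces of duration $2\theta_0$ along the edges and three pieces near the corners. On the latter, the deviation of $A$ from its corner value has integral $O(e^{-\theta_0})$. Letting $\xi\to1$ and then $\theta_0\to\infty$ shows that the monodromy matrix of (\ref{hill}) has trace
\[
\big(c_1c_2c_3+o(1)\big)\,e^{(\lambda_1+\lambda_2+\lambda_3)T_0/3}.
\]
Its modulus exceeds 2 for $\xi$ above some $\xi_*<1$, so a multiplier lies outside the unit circle. Equation (\ref{hill}) does not contain $\nu$. This completes the proof of Result 2.

\section{The Limit of Large Control Parameter}

Put $\epsilon=m^{-1/2}$, $\lambda_u=\gamma-\kappa>0$ and $\lambda_s=\gamma+\kappa>\lambda_u$. Measuring amplitudes in units of $\sqrt m$, and rates and $Q^2$ in units of $m$, we have
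\[
\dot R_j=G_jR_j+\epsilon R_{j+1}R_{j+2},\qquad G_j=1-x_j-(1+\lambda_s)x_{j+1}-(1-\lambda_u)x_{j+2}.
\]
Now $a_j=\epsilon R_{j+1}R_{j+2}/R_j$. In this appendix $C$ and $c$ denote positive constants independent of $\epsilon$.

\subsection{Location of the Periodic Orbits}

Consider any non-constant periodic solution of (\ref{ode}), first in the original units. Evaluating (\ref{S}) at the extrema of $S$ gives $S\asymp m$. The orbit avoids the invariant line $R_1=R_2=R_3$, so $1-3e_2>0$. Schur's inequality states that $e_2-9h\le1-3e_2$. By (\ref{h}), $Sh\le1/(4\kappa^2)$ at the maximum of $h$. Thus $h\le C\epsilon^2$ on the whole orbit.

As $\epsilon\to0$, the scaled orbits can therefore accumulate only on compact invariant sets of the limiting flow that lie in the coordinate planes and avoid the origin. In the plane $R_3=0$ that flow satisfies
\[
\frac d{dt}\ln\frac{R_2}{R_1}=\lambda_ux_1+\lambda_sx_2>0 .
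\]
So the only such orbits in this plane are rolls 1 and 2 and the unstable manifold of roll 1, which connects them. Hence all periodic orbits lie within $o(1)$ of the heteroclinic cycle of rolls.

\subsection{The Return Map}

Choose a box $|R_1-1|\le\delta_0$, $0\le R_2,R_3\le\delta_1$ around roll 1, with $\delta_1\ll\delta_0\ll1$. Take it so small that inside it
\[
0<\lambda_-\le G_2\le\lambda_+,\qquad G_3\le-\lambda_*,\qquad\beta\equiv\frac{2\lambda_+}{\lambda_*+\lambda_-}<1 .
\]
This is possible because $\lambda_s>\lambda_u$. Every positive trajectory leaves the box, and it can do so only through $R_2=\delta_1$.

In the face $R_3=\delta_1$, consider the rectangle $|R_1-1|\le\delta_0$, $\alpha_0\le R_2/\epsilon\le\alpha_1$. For suitable constants $\alpha_0$ and $\alpha_1$, every periodic orbit enters the box only through this rectangle. The upper bound on $R_2/\epsilon$ follows from $h\le C\epsilon^2$. The lower bound holds because the source term $\epsilon R_3R_1$ is at least $c\epsilon$ during the preceding unit of time.

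Start in the rectangle at $t=0$. Let $t_1$ be the exit time, and $\vartheta$ the time of entry into the corresponding box around roll 2. The ratio $\zeta=R_3/(\epsilon R_2)=R_1/a_3$ satisfies
\begin{equation}
\dot\zeta=(G_3-G_2-a_2)\zeta+R_1 .
\label{zeta}
\end{equation}
In the box, therefore,
\begin{equation}
\zeta\le C\epsilon^{-2}e^{-(\lambda_*+\lambda_-)t}+\frac2{\lambda_*+\lambda_-}.
\label{zbound}
\end{equation}
From $\dot R_2\ge\lambda_-R_2$ we get $e^{\lambda_-t_1}\le C/\epsilon$. Since $a_2=\epsilon^2R_1\zeta$, it follows that $\int_0^{t_1}a_2\le C$, and so $e^{\lambda_+t_1}\ge c/\epsilon$. The first term in (\ref{zbound}) is thus bounded for $t\ge\beta t_1$, and it is $o(1)$ at $t_1$.

Because $t_1\to\infty$, the exit point tends to the unstable manifold of roll 1, and $\vartheta-t_1$ stays bounded. Consequently $R_3(\vartheta)/\epsilon$ lies between positive constants that do not depend on $\alpha_0$ and $\alpha_1$. We enlarge $[\alpha_0,\alpha_1]$ to contain them. The passage, followed by a relabeling of the indices, then maps the rectangle into itself.

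On $[0,\vartheta]$ we have the estimates
\begin{gather}
|x_1-1|+x_2+x_3+a_1+a_2\le C{\cal E}(t),\qquad{\cal E}(t)=e^{-ct}+e^{-c(\vartheta-t)},\label{env}\\
a_3\le C\ \ \text{on }[0,\vartheta],\qquad a_3\ge c\ \ \text{on }[\beta\vartheta,\vartheta].\label{a3}
\end{gather}
For (\ref{env}) we use (\ref{zbound}), the bounds $R_2\le Ce^{-\lambda_-(\vartheta-t)}$, $R_3\le C(e^{-\lambda_*t}+\epsilon)$ and $\epsilon\le Ce^{-\lambda_-\vartheta}$, and the relaxation of $R_1$ towards 1. The bounds (\ref{a3}) follow from (\ref{zeta}) and (\ref{zbound}).

\subsection{The Linearized Passage}

By (\ref{env}), the system $\dot u=(L-{\rm diag}(d_j))u$ differs by coefficients of size $O({\cal E})$ from
\begin{align}
\dot u_1&=-(2+d_1)u_1,\nonumber\\
\dot u_2&=-d_2u_2-2(1-\lambda_u)u_1,\label{model}\\
\dot u_3&=-(a_3+d_3)u_3+a_3(u_1+u_2)-2(1+\lambda_s)u_1.\nonumber
\end{align}
The forward propagator of this triangular system is bounded, uniformly for $d_j\ge0$ and also for complex $d=O(1/\vartheta)$. Since $\int{\cal E}\le C$, Gronwall's inequality gives the same for the full system.

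On the interval $I=[\sqrt\vartheta,\vartheta-\sqrt\vartheta]$ the two propagators differ by $o(1)$. There $u_1$ dies out. By (\ref{a3}), $u_3$ forgets its initial value and is slaved to $u_2$ at the end of $I$. For $d=z/\vartheta$ with $z$ bounded, the propagator across $I$ is
\[
u\mapsto e^{-z_2}\big[u_2-(1-\lambda_u)u_1\big]\,(0,1,1)+o(1).
\]
Such a $d$ changes the propagators outside $I$ only by $O(\vartheta^{-1/2})$. The transfer matrix ${\cal T}(d)$ over $[0,\vartheta]$ therefore has three properties:
\begin{enumerate}
\item[(i)] $\|{\cal T}(d)\|\le Ce^{-d_2\vartheta/2}+o(1)$, uniformly for $d_j\ge0$;
\item[(ii)] ${\cal T}(z/\vartheta)=e^{-z_2}{\cal T}(0)+o(1)$, locally uniformly for $z\in\mathbb C^3$;
\item[(iii)] ${\cal T}(0)$ is within $o(1)$ of a matrix of rank one.
\end{enumerate}

\emph{Existence and uniqueness.} The matrix ${\cal T}(0)$ maps $\dot y(0)$ to $\dot y(\vartheta)$. Both vectors are bounded and uniformly transverse to the entry faces. By (iii), ${\cal T}(0)$ is within $o(1)$ of a matrix whose range is spanned by $\dot y(\vartheta)$. The return map thus has derivative $o(1)$ in the coordinates $(y_1,y_2)$ and is a contraction of the rectangle. Its fixed point gives the only periodic orbit. This orbit is symmetric and has period $3\vartheta$, and its non-trivial multipliers are $o(1)$.

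\emph{Stability at $q=0$.} By (\ref{master}) we need only consider (\ref{linu}), with $d_j=Q^2k_j^2$. Its monodromy matrix ${\cal U}(d)$ is a product of three transfer matrices with cyclically permuted indices. Some $d_j$ is at least $Q^2/2$, so (i) gives
\[
\|{\cal U}\|\le Ce^{-Q^2\vartheta/4}+o(1).
\]
This is less than one for $Q^2\vartheta\ge C_1$, with a suitable constant $C_1$.

For $Q^2\vartheta\le C_1$ we use (ii), which gives ${\cal U}(z/\vartheta)=e^{-\sum z_j}\,{\cal U}(0)+o(1)$. Two eigenvalues are then $o(1)$. The third is simple and equals $e^{-\sum z_j}+r(z)$, where $r$ is analytic and tends to zero locally uniformly. Time-translation invariance gives $r(0)=0$ exactly. By Cauchy's estimate, $|r(z)|\le o(1)|z|$ on bounded sets. Hence the third eigenvalue also lies inside the unit circle for $z_j\ge0$, $z\ne0$, in the range considered.

\emph{The coefficient $\chi$.} Differentiating with respect to $\ln\epsilon$ adds the forcing $\vec a$ to the linearized equation. Its first two components have bounded integrals. The third produces the bounded response $u_3=1-\exp(-\int a_3)$ in (\ref{model}). By Gronwall's inequality the full response is bounded. Since the return map is a uniform contraction, its fixed point and $\vartheta$ have bounded derivatives with respect to $\ln\epsilon$. In the original units $\omega=2\pi m/(3\vartheta)$, so
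\[
m\chi=1+O(1/\vartheta).
\]

\emph{The coefficient $\Sigma$.} For $\sqrt\vartheta\le t\le\vartheta-2\sqrt\vartheta$, Eqs.~(\ref{p}), (\ref{env}) and (\ref{a3}) give
\[
p_1+p_2\le\int_I(a_1+a_2)\,dt+e^{-c\sqrt\vartheta}=o(1).
\]
Since $\dot y$ is bounded, the value of $\Sigma$ in the original units satisfies
\[
\frac\Sigma m=-\frac1\vartheta\int_0^\vartheta p\cdot\dot y\,dt=\frac{y_3(0)-y_3(\vartheta)}\vartheta+o(1)=\frac{\ln(1/\epsilon)}\vartheta+o(1).
\]
Finally, $\dot y_2=\lambda_u+O({\cal E})$ implies $\lambda_u\vartheta=\ln(1/\epsilon)+O(1)$. Thus $\chi>0$ and $\chi\Sigma\to\lambda_u=\gamma-\nu+1$. With Result 1, this proves Result 4.

\end{document}
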